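# The Minimum Tollbooth Problem: Two Commodities Suffice for Optimal Inapproximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the *minimum tollbooth problem*, in which tolls must be placed on as few edges of a network as possible so that selfish users follow a socially optimal flow. Tolling all $m$ edges always works. The best published hardness factor is $1.1377$, and Basu, Lianeas, and Nikolova noted that the approximability of the multicommodity case was open.

We show that, for every $\epsilon>0$, the problem is NP-hard to approximate within $m^{1-\epsilon}$. This holds with two commodities, on acyclic networks with strictly increasing affine latencies, and with every edge used by the optimal flow. With many commodities, the hardness survives even if optimality is given up: when $m^{\epsilon}$ tollbooths induce the unique optimum, it is NP-hard to use $m^{1-\epsilon}$ of them to beat the factor $4/3$ that is guaranteed without tolls. Finally, we rule out an approximation scheme for one commodity with all edges used, answering a second question of the same authors.

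## 1. Introduction

In a *nonatomic routing game*, a continuum of users travels through a congested network, each along a cheapest path [1]. The resulting equilibrium need not minimize the total travel time. With affine latencies it can be worse than the optimum by a factor of $4/3$, and by no more [2]. An authority can remove this loss by charging, on each edge, the delay that a user imposes on the others [3, 4].

Such marginal-cost tolls may require a tollbooth on every road, and tollbooths are expensive to build and operate. Since many toll vectors induce the same flow, Hearn and Ramana [5] proposed to look for one with minimum support. This is the *minimum tollbooth problem* (MINTB).

### 1.1 State of the Art on Tollbooth Minimization

Most work on MINTB concerns integer programming methods and heuristics [5, 6, 7]. The problem was proved NP-hard for multicommodity networks in [7].

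Basu, Lianeas, and Nikolova [8] proved that it is NP-hard to approximate within $1.1377$, already with one commodity and affine latencies. The recent overview in [9] reports no stronger bound. The authors of [8] also gave a polynomial-time algorithm for single-commodity series-parallel networks, and they point out two open questions:

1. Can MINTB be approximated in multicommodity networks?
2. Is there a polynomial-time approximation scheme (PTAS) for one commodity when the optimal flow uses every edge? They prove only NP-hardness for this case.

Several related problems have been studied. Inducing an arbitrary prescribed flow with few tolls is APX-hard [10], and the atomic version of MINTB is W[2]-hard [11]. Another line of work fixes the tollable edges and minimizes the travel time at equilibrium [12, 13].

### 1.2 Monotone Circuits and Tolls

Two obstacles stand in the way of a large gap for MINTB. First, whether a given set of edges suffices to induce a given flow is a linear program. The difficulty must therefore come from the sparsity of the tolls. Second, the usual way to keep tolls off an edge of a gadget is to replicate it. Replicating every such edge $T$ times in an instance with gap $T$ gives at least $T^2$ edges, and so cannot prove hardness beyond $\sqrt m$.

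For the first obstacle, we use minimum-weight inputs accepted by monotone circuits, a problem studied in [14, 15]. Umans [16] obtained polynomial gaps for monotone *sets* by means of dispersers, but his circuits may contain negations, which our networks cannot simulate. We prove the statement we need using Parvaresh–Vardy codes [17], their analysis by Guruswami, Umans, and Vadhan [18], and fingerprinting in the style of [19].

For the second obstacle, we compose the circuit with itself, as is done for gap amplification in [14]. We then let the replication decrease geometrically with the depth. Our embedding into two commodities is an analogue, for shortest-path potentials, of Itai's simulation of linear programs by two-commodity flows [20].

### 1.3 Original Contributions

Table 1 summarizes our results. All of them hold for acyclic networks with affine latencies, under deterministic polynomial-time reductions.

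| Setting | Previously known | This work |
|---|---|---|
| Two or more commodities | hard within $1.1377$ [8] | hard within $m^{1-\epsilon}$ (Theorem 1) |
| Many commodities, travel time below $(4/3-\delta)$ times the optimum allowed | – | hard within $m^{1-\epsilon}$ (Theorem 2) |
| One commodity, all edges used | NP-hard [8] | as hard to approximate as feedback arc set (Theorem 3) |

*Table 1: Approximability of MINTB.*

The exponent in the first two rows is optimal, since $m$ tollbooths always suffice. The constant $4/3$ is optimal too, since it is achieved without tolls.

### 1.4 Structure of the Work

Section 2 defines the problem and restates it in terms of potentials. Section 3 constructs the gap problem from which we reduce. Section 4 proves the main result. Section 5 treats near-optimal flows, and Section 6 treats one commodity. Section 7 lists the questions that remain.

## 2. Preliminaries

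**Definition 1 (Routing game).** An affine routing game consists of:

- a directed graph $G=(V,E)$ with $m=|E|$ edges;
- a latency $\ell_e(x)=a_ex+b_e$ for each edge, with rational $a_e,b_e\ge0$;
- commodities $i$, each with a source $s_i$, a sink $t_i$, and a demand $d_i>0$.

A *flow* $f$ distributes each demand $d_i$ over the $s_i$–$t_i$ paths. We write $f_e$ for the load of edge $e$. A flow is *optimal* if it minimizes $C(f)=\sum_e f_e\ell_e(f_e)$.

Under tolls $\tau\in\mathbb R_{\ge0}^E$, edge $e$ costs $\ell_e(f_e)+\tau_e$. A flow is an *equilibrium* if every commodity uses only cheapest paths. We say that $\tau$ *induces* $f$ if some equilibrium has the same loads as $f$. An edge is *tolled* if $\tau_e>0$, and $\|\tau\|_0$ is the number of tolled edges.

We use two standard facts [4]. A flow is optimal if and only if it uses only shortest paths for the marginal costs $2a_ef_e+b_e$. If all $a_e>0$, the optimal loads are unique, and so are the equilibrium loads under any tolls.

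**Definition 2 (MINTB).** Given a routing game and an optimal flow $f^*$, find tolls that induce $f^*$ and minimize $\|\tau\|_0$. The minimum is denoted by $\mathrm{OPT}$.

An $m$-approximation is immediate: return $\tau=0$ if it induces $f^*$, and $\tau_e=a_ef^*_e$ otherwise.

A *bundle of width $w$* is a set of $w$ parallel edges. It is *blocked* if all of them are tolled. Parallel edges are only a convenience. Splitting each edge into two consecutive edges with half its latency gives a simple graph, doubles $m$, and preserves the number of tollbooths needed to induce any flow.

The next lemma allows us to specify an instance by a graph and a set of marked edges.

**Lemma 1.** *Let $G$ be an acyclic graph with one or two source–sink pairs. Let $E_i\neq\emptyset$ be the set of edges lying on some $s_i$–$t_i$ path, and assume $E=\bigcup_iE_i$. Let $E^*\subseteq E$ be a set of marked edges.*

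*In polynomial time one can compute demands, strictly increasing affine latencies, and an optimal flow $f^*$ using every edge, with the following property. Tolls $\tau$ induce $f^*$ if and only if, for each $i$, there is $\pi_i:V\to\mathbb R$ such that*

$$\tau_e+\mathbf 1[e\in E^*]=\pi_i(q)-\pi_i(p)\qquad\text{for all } e=(p,q)\in E_i. \tag{1}$$

*All numerators and denominators are polynomially bounded in the size of $G$.*

*Proof.* For each $i$ and each $e\in E_i$, send one unit of commodity $i$ along some $s_i$–$t_i$ path through $e$. This defines $f^*$, with $d_i=|E_i|$.

Let $\lambda(p)$ be twice the position of $p$ in a topological order. For $e=(p,q)$, put $\lambda_e=\lambda(q)-\lambda(p)\ge2$ and

$$\ell_e(x)=\begin{cases}\lambda_e\,x/f^*_e+\lambda_e & e\notin E^*,\\ (\lambda_e-1)\,x/f^*_e+\lambda_e+2 & e\in E^*.\end{cases}$$

The marginal cost of every edge at $f^*$ is $3\lambda_e$. All $s_i$–$t_i$ paths thus have the same marginal cost, and $f^*$ is optimal.

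At $f^*$, the cost of $e$ under $\tau$ is $c_e=2\lambda_e+\mathbf 1[e\in E^*]+\tau_e$. If (1) holds, all $s_i$–$t_i$ paths have the same cost, so $f^*$ is an equilibrium.

Conversely, let $\mathrm{dist}$ denote distance under $c$. A flow with loads $f^*_e$ is an equilibrium exactly when
$$\sum_ef^*_ec_e=\sum_id_i\,\mathrm{dist}(s_i,t_i).$$
This condition depends only on the loads. Hence, if $\tau$ induces $f^*$, all the paths chosen above are shortest. Every edge of $E_i$ then lies on a shortest $s_i$–$t_i$ path, and $\pi_i(p)=\mathrm{dist}(s_i,p)-2\lambda(p)$ satisfies (1). Vertices not reachable from $s_i$ receive arbitrary values. ∎

## 3. A Gap Problem on Implication Systems

Throughout this section, $k\ge3$ is a fixed integer.

### 3.1 From 3SAT to Monotone Circuits

A *monotone circuit* has binary AND and OR gates and no constants. It *accepts* a set $S$ of inputs if it outputs true when exactly the inputs in $S$ are true.

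**Lemma 2.** *There are a constant $\kappa=\kappa(k)$ and a polynomial-time algorithm that maps a 3SAT formula to an integer $h$ and a monotone circuit $\Phi$. The circuit has at most $h^{k+2}$ inputs and at most $h^{\kappa}$ nodes, and:*

- *if the formula is satisfiable, $\Phi$ accepts a set of size at most $h^2$;*
- *otherwise, $\Phi$ accepts no set of size less than $h^k$.*

*The integer $h$ can be made larger than any prescribed constant.*

*Proof.* We first restate the formula as a problem on vectors over $\mathbb F_2$. Introduce one coordinate for each pair formed by a clause and a variable appearing in it.

- For each variable, form the set containing the zero vector and the indicator vector of its coordinates.
- For each clause, form the set of its at most seven satisfying assignments, written on its coordinates and extended by zeros.

The formula is satisfiable if and only if one can choose a vector from each set so that the sum is zero. Adding zero coordinates and sets $\{0\}$, we obtain sets $A_1,\dots,A_n\subseteq\mathbb F_2^n$, where $n\ge2k$ exceeds any prescribed constant.

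**Encoding.** Let $h$ be the least power of two with $h\ge n^k$. Let $q$ be the least power of two with $q\ge knh$. Then $q\le n^2h$, and therefore
$$h^k<q^k\le h^{k+2},\qquad nq\le h^2 .$$

We identify $v\in\mathbb F_2^n$ with the polynomial $v(Y)$ of degree less than $n$ having these coefficients. Fix an irreducible $\mu\in\mathbb F_q[Y]$ of degree $n$, which can be found in deterministic polynomial time [21]. For $y\in\mathbb F_q$, define
$$v^{(j)}=v^{h^j}\bmod\mu,\qquad \gamma_y(v)=\big(v^{(0)}(y),\dots,v^{(k-1)}(y)\big)\in\mathbb F_q^k .$$
Each map $\gamma_y$ is additive, because $h$ is a power of two.

For $S\subseteq\mathbb F_q^k$, let
$$L(S)=\{v\in\mathbb F_2^n:\gamma_y(v)\in S\text{ for all }y\in\mathbb F_q\}.$$
The argument of [18], which we recall, gives

$$|S|<h^k\ \Longrightarrow\ |L(S)|<h^k. \tag{2}$$

If $|S|<h^k$, some nonzero $k$-variate polynomial $Q$ over $\mathbb F_q$, of degree less than $h$ in each variable, vanishes on $S$. For $v\in L(S)$, the polynomial $Q(v^{(0)}(Y),\dots,v^{(k-1)}(Y))$ has degree less than $knh\le q$ and vanishes on $\mathbb F_q$. It is therefore zero.

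Reducing modulo $\mu$, we see that $v$ is a root of $Q(Z,Z^h,\dots,Z^{h^{k-1}})$ in the field $\mathbb F_q[Y]/(\mu)$. This polynomial is nonzero, since distinct monomials of $Q$ give distinct powers of $Z$. Its degree is less than $h^k$, which proves (2).

**Mapping.** The circuit has an input $\xi_\sigma$ for each $\sigma\in\mathbb F_q^k$. For a set $S$ of true inputs, define
$$R_0=\{0\},\qquad R_i=(R_{i-1}+A_i)\cap L(S).$$
If $0\in R_n$, the formula is satisfiable. The circuit follows this recursion, naming each vector by a short fingerprint.

Let $\mathbb K$ be a field of characteristic two with $nh^{2k}\le|\mathbb K|<2nh^{2k}$. The fingerprint of $v$ at $r\in\mathbb K$ is $v(r)$. For $r,\alpha\in\mathbb K$, $y\in\mathbb F_q$, and $\sigma\in\mathbb F_q^k$, let $P^r_0(\alpha,y,\sigma)$ be true exactly when $\alpha=0$ and $\sigma=0$. For $1\le i\le n$ and $a\in A_i$, let

$$B_i^r(\alpha,a)=\bigwedge_{y\in\mathbb F_q}\ \bigvee_{\sigma\in\mathbb F_q^k}\Big[P^r_{i-1}(\alpha,y,\sigma)\wedge\xi_{\sigma+\gamma_y(a)}\Big],$$

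$$P_i^r(\alpha,y,\sigma)=\bigvee_{a\in A_i}\Big[B_i^r\big(\alpha+a(r),a\big)\wedge P^r_{i-1}\big(\alpha+a(r),y,\sigma+\gamma_y(a)\big)\Big].$$

The output is $\bigwedge_{r\in\mathbb K}P^r_n(0,0,0)$.

Replace the constant false by the AND of all inputs, and the constant true by their OR. This changes nothing when $S$ is a nonempty proper subset of the inputs, and the resulting circuit rejects $S=\emptyset$. With binary gates, the circuit has $h^{O(k)}$ nodes.

**If.** We claim that $P_i^r(v(r),y,\gamma_y(v))$ is true for all $r$, all $y$, and all $v\in R_i$. This holds for $i=0$.

Let $v=u+a\in R_i$, with $u\in R_{i-1}$ and $a\in A_i$. Then $B_i^r(u(r),a)$ is true: for each $y$, the choice $\sigma=\gamma_y(u)$ works by induction, since $\gamma_y(v)\in S$. The term indexed by $a$ in $P_i^r(v(r),y,\gamma_y(v))$ is thus true, proving the claim.

Suppose now that $a_1+\dots+a_n=0$ with $a_i\in A_i$. Let $S$ consist of the points $\gamma_y(a_1+\dots+a_i)$ for all $y$ and all $1\le i\le n$. Then $|S|\le nq\le h^2$ and $0\in R_n$. By the claim, $\Phi$ accepts $S$.

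**Only if.** Suppose that $\Phi$ accepts $S$ and $|S|<h^k$. By (2), the set $L(S)\cup\{0\}$ has at most $h^k$ elements. Two distinct elements have equal fingerprints for fewer than $n$ values of $r$. We can therefore fix $r$ such that $v\mapsto v(r)$ is injective on $L(S)\cup\{0\}$, a set that contains every $R_i$.

We claim that, if $P_i^r(\alpha,y,\sigma)$ is true, some $v\in R_i$ has $v(r)=\alpha$ and $\gamma_y(v)=\sigma$. This holds for $i=0$.

For $i\ge1$, take a true term, indexed by $a$. By induction there is $u\in R_{i-1}$ with $u(r)=\alpha+a(r)$ and $\gamma_y(u)=\sigma+\gamma_y(a)$. Moreover, $B_i^r(u(r),a)$ is true. So, for every $y'$, there is $\sigma'$ such that $P_{i-1}^r(u(r),y',\sigma')$ is true and $\sigma'+\gamma_{y'}(a)\in S$.

Induction and injectivity force $\sigma'=\gamma_{y'}(u)$. Hence $v=u+a$ belongs to $L(S)$, and thus to $R_i$. This proves the claim.

Applying the claim to $P_n^r(0,0,0)$ gives $v\in R_n$ with $v(r)=0$. By injectivity $v=0$, so the formula is satisfiable. ∎

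### 3.2 From Circuits to Weighted Implication Systems

The gap in Lemma 2 is close to the number of inputs, but the circuit may be much larger. We now make the gap close to the size of the whole instance. At the same time, we make it robust to the violation of constraints.

**Definition 3 (Implication system).** An implication system has a set $U$ of variables, a root $u_0\in U$, and a set $\mathcal C$ of clauses. Each clause $c$ has the form $g\to a\vee b$, where $a=b$ is allowed, and has a positive integer weight $w_c$. We require a numbering $\iota:U\to\{0,\dots,|U|-1\}$ with $\iota(u_0)=0$ and $\iota(g)<\min\{\iota(a),\iota(b)\}$ for every clause.

The *size* of the system is $|U|+\sum_cw_c$. A set $X\subseteq U$ *touches* a clause if it contains one of $g,a,b$. It *violates* the clause if $g\in X$ and $a,b\notin X$. We put
$$\mathrm{val}(X)=|X|+\sum_{c\text{ violated by }X}w_c .$$

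**Lemma 3.** *In polynomial time, a 3SAT formula can be mapped to an integer $H$ and an implication system of size between $H^k$ and $H^{k+3}$ such that:*

- *if the formula is satisfiable, some $X\ni u_0$ violates no clause, has at most $H^3$ elements, and touches at most $H^3$ clauses;*
- *otherwise, $\mathrm{val}(X)\ge H^k$ for every $X\ni u_0$.*

*The integer $H$ can be made larger than any prescribed constant.*

*Proof.* Let $\Phi$ be the circuit of Lemma 2, with $N\le h^{k+2}$ inputs and $M\le h^\kappa$ nodes, where $\kappa$ is an integer. Put $D=\kappa+1$ and $H=h^D$. We may assume $h\ge3D$, so that $3DM\le H$.

**Mapping.** Arrange copies of $\Phi$ in a complete $N$-ary tree with depths $0,\dots,D-1$. Identify the output of each child with the corresponding input of its parent. The variables are the nodes of this composed circuit, and $u_0$ is its output.

A gate $g=a\vee b$ gives the clause $g\to a\vee b$. A gate $g=a\wedge b$ gives the clauses $g\to a\vee a$ and $g\to b\vee b$. The clauses of a copy at depth $j$ have weight $h^{k(D-j)}$. A topological order starting from the output provides $\iota$.

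Any clause of the top copy has weight $H^k$. On the other hand, the size is at most
$$\sum_{j=0}^{D-1}N^j\big(M+2Mh^{k(D-j)}\big)\le3DM\,h^{(k+2)D}\le H^{k+3}.$$
Since $k$ and $D$ are constants, the construction takes polynomial time.

**If.** Let $\Phi$ accept $S$, with $|S|\le h^2$. Call the top copy *active*. Call a child active if its parent is active and it is attached to an input in $S$. Let $X$ consist of the nodes of active copies that are true when $\Phi$ is evaluated on $S$.

Then $u_0\in X$, and no clause of an active copy is violated. Inactive copies contain no element of $X$. There are at most $DH^2$ active copies, each with $M$ nodes and at most $2M$ clauses. Both bounds follow from $2DM\le H$.

**Only if.** Suppose that the formula is unsatisfiable, and fix $X$. We claim that a subtree rooted at depth $j$, whose output lies in $X$, contributes at least $h^{k(D-j)}$ to $\mathrm{val}(X)$. We regard each input of a deepest copy as a subtree at depth $D$. The claim is then clear for $j=D$.

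Let $j<D$. If a clause of the subtree's top copy is violated, its weight alone proves the claim. Otherwise, let $S$ be the set of inputs of that copy that lie in $X$. By induction over the gates, every node of the copy that lies in $X$ is true on $S$. Hence $\Phi$ accepts $S$, and $|S|\ge h^k$.

The subtrees attached to these inputs share no variables or clauses, and each contributes at least $h^{k(D-j-1)}$. This proves the claim, and $j=0$ gives the lemma. ∎

## 4. Two-Commodity NP-Hardness and Inapproximability

We now turn an implication system into a network. Commodity 2 stores a nonnegative value for each variable, and commodity 1 checks the clauses. Edges shared by the two commodities carry the values from one to the other.

**Theorem 1.** *For every $\epsilon\in(0,1/2)$, it is NP-hard to distinguish MINTB instances with $\mathrm{OPT}\le m^\epsilon$ from those with $\mathrm{OPT}\ge m^{1-\epsilon}$. This holds for acyclic networks with two commodities, strictly increasing affine latencies, polynomially bounded numerical data, and an optimal flow that uses every edge.*

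*Proof.* Fix an integer $k>4/\epsilon$, and take the system of Lemma 3 with $H\ge35$.

**Mapping.** Each clause $g\to a\vee b$ has three *occurrences*, one for each position. Let $u(o)$ be the variable of occurrence $o$. We first define two auxiliary graphs.

- $G_1$ is a series composition of *diamonds*, one for each clause. A diamond consists of two internally disjoint paths of two edges each, with common endpoints. One path has an edge for the occurrence of $g$, followed by a *slack* edge. The other has edges for the occurrences of $a$ and $b$. Let $e_1(o)$ be the edge of occurrence $o$.
- $G_2$ is a directed path with one edge $e_u$ for each $u\in U$. Let $e_2(o)=e_{u(o)}$.

The network $G$ is built as follows.

1. For $i=1,2$, take two disjoint copies $G_i^-$ and $G_i^+$ of $G_i$. Superscripts denote the copies of vertices and edges. Add an edge $(p^-,p^+)$ for every vertex $p$ of $G_i$. Let $s_i$ be the source of $G_i^-$, and let $t_i$ be the sink of $G_i^+$.
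2. For each occurrence $o$, add two vertices $x_o,y_o$ and the *shared edge* $(x_o,y_o)$.
3. For each occurrence $o$ of a clause $c$ and each $i=1,2$, write $e_i(o)=(p,q)$. Add three bundles of width $w_c$:
$$p^-\to x_o,\qquad y_o\to q^+,\qquad q^-\to q^+ .$$
4. Add an edge $e^*$ parallel to $e_{u_0}^-$. This is the only marked edge.

The network is acyclic: order first the copies $G_i^-$, then the vertices $x_o$, then the vertices $y_o$, and last the copies $G_i^+$.

A path from $s_1$ cannot enter $G_2^-$. If it enters $G_2^+$, it cannot reach $t_1$. The same holds with the indices exchanged. Consequently, $E_i$ consists exactly of the edges with index $i$ in steps 1 and 3, all shared edges, and, for $i=2$, the edge $e^*$. We obtain the demands, the latencies, and $f^*$ from Lemma 1.

The number of edges is
$$m=3|U|+14|\mathcal C|+18\sum_cw_c+3 .$$
Hence $H^k\le m\le35H^{k+3}\le H^{k+4}$.

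**If.** Suppose that the formula is satisfiable. Let $X$ be given by Lemma 3, and let $z$ be its indicator vector.

Assign lengths $\theta$ to the edges of the auxiliary graphs by $\theta(e_u)=z_u$ and $\theta(e_1(o))=z_{u(o)}$. The slack edge of $g\to a\vee b$ receives length $z_a+z_b-z_g$, which is nonnegative because the clause is not violated. The two paths of each diamond have equal length. Thus all paths from the source of $G_i$ to a vertex $p$ have a common length $\psi_i(p)$.

Put toll $\theta(e)$ on both $e^-$ and $e^+$, put toll $z_{u(o)}$ on $(x_o,y_o)$, and leave all other edges untolled. Define $\pi_i(p^-)=\pi_i(p^+)=\psi_i(p)$ for every vertex $p$ of $G_i$. If $e_i(o)=(p,q)$, define
$$\pi_i(x_o)=\psi_i(p),\qquad \pi_i(y_o)=\psi_i(q).$$

The potential difference is then:

- $\theta(e)$ on $e^-$ and $e^+$;
- $z_{u(o)}$ on the shared edge of $o$;
- zero on the bundles and on the edges $(p^-,p^+)$;
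- $z_{u_0}=1$ on the marked edge.

So (1) holds, and the tolls induce $f^*$. Each element of $X$ accounts for two tolled edges, and each touched clause for at most eleven. Therefore
$$\mathrm{OPT}\le13H^3\le H^4\le m^{4/k}\le m^\epsilon .$$

**Only if.** Suppose that the formula is unsatisfiable. Let $\tau$ induce $f^*$, and let $\pi_1,\pi_2$ satisfy (1). Let $z_u$ be the toll on $e_u^-$, and put $X=\{u:z_u>0\}$. The edges $e^*$ and $e_{u_0}^-$ are parallel, so (1) gives $z_{u_0}=\tau_{e^*}+1$. Thus $u_0\in X$.

Consider a clause $g\to a\vee b$ none of whose bundles is blocked. Take one of its occurrences $o$ and $i\in\{1,2\}$, and write $e_i(o)=(p,q)$. Each of the three corresponding bundles contains an untolled edge, so (1) gives
$$\pi_i(x_o)=\pi_i(p^-),\qquad \pi_i(y_o)=\pi_i(q^+)=\pi_i(q^-).$$
Hence the toll on $e_i(o)^-$ equals the toll on $(x_o,y_o)$. As this holds for both values of $i$, the toll on $e_1(o)^-$ is $z_{u(o)}$.

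By (1), the two paths of the clause's diamond in $G_1^-$ have equal total toll. The toll on the slack edge is nonnegative, so $z_g\le z_a+z_b$. Thus $X$ does not violate the clause.

Every violated clause $c$ therefore has a blocked bundle, which contains $w_c$ tolled edges. These bundles are disjoint from each other and from $G_2^-$. By Lemma 3,
$$\|\tau\|_0\ge\mathrm{val}(X)\ge H^k\ge m^{k/(k+4)}\ge m^{1-\epsilon}.$$
This completes the proof. ∎

**Corollary 1.** *Unless $\mathsf P=\mathsf{NP}$, MINTB has no polynomial-time $m^{1-\epsilon}$-approximation for any $\epsilon\in(0,1)$, even under the restrictions of Theorem 1.*

*Proof.* Apply Theorem 1 with $\epsilon/3$. In the first case, such an algorithm would return at most $m^{1-2\epsilon/3}<m^{1-\epsilon/3}$ tollbooths. It would thus distinguish the two cases. ∎

## 5. Inapproximability When Near-Optimal Flows Are Allowed

The proof of Theorem 1 relies on the exact equalities (1). One might hope that accepting a slightly inefficient flow makes the problem easier. With many commodities, this is not so.

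**Theorem 2.** *Let $\epsilon\in(0,1/2)$ and $\delta\in(0,1/3)$. Given an acyclic affine routing game together with its unique optimal flow $f^*$, it is NP-hard to distinguish the following cases:*

- *some tolls with $\|\tau\|_0\le m^\epsilon$ make $f^*$ the only equilibrium;*
- *under any tolls with $\|\tau\|_0<m^{1-\epsilon}$, every equilibrium $f$ has $C(f)\ge(4/3-\delta)\,C(f^*)$.*

*Proof.* Fix an integer $k>4/\epsilon$, and fix $0<\eta\le\delta/14$ with $1/\eta$ an integer. Take the system of Lemma 3. For a path $I$, write $\tau(I)$ for its total toll.

**Mapping.** We create vertex-disjoint paths of zero-latency edges, called *roads*. Each variable $u$ has a road $W_u$ of three edges. Each clause $c=(g\to a\vee b)$ has a road $W_c$ of two edges, associated with $a$ and $b$ respectively.

Let $I$ and $J$ be subpaths of two different roads. A *comparison* $(I,J)$ of width $w$ is a new commodity of demand $1/\eta$, with its own source $s$ and sink $t$. It has two routes.

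- Its *free route* consists of a zero-latency edge from $s$ to the start of $I$, the path $I$, and a zero-latency edge from the end of $I$ to $t$.
- Its *detour* consists of a bundle of width $w$ from $s$ to the start of $J$, the path $J$, and a bundle of width $w$ from the end of $J$ to $t$. The edges of the first bundle have constant latency $\eta$, and those of the second have latency zero.

Each clause $c=(g\to a\vee b)$ has seven comparisons of width $w_c$. One is $(W_g,W_c)$. The others are the pairs $(e,e')$, where $e$ is an edge of $W_c$ and $e'$ is an edge of the road of the variable associated with $e$.

Finally, we add a *main commodity* of demand one, which faces Pigou's example [3]. It has a new source, and its sink is the end of $W_{u_0}$. The source is joined to the sink by an edge of constant latency one. It is also joined to the start of $W_{u_0}$ by a bundle of width $T=H^k/\eta$, whose edges have latency $Tx$.

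Sources have no incoming edges, and every edge leaving a road ends at a vertex with no outgoing edges. So the network is acyclic, and the commodities have no routes other than those described. For $H$ large enough, $H^k\le m\le H^{k+4}$.

Suppose that the main commodity sends $x$ units through its bundle. Its travel time is then at least $x^2+1-x$, with equality only if the bundle is loaded evenly. Hence the optimum is unique: all comparisons take their free routes, and $x=1/2$ is spread evenly. Its cost is $C(f^*)=3/4$.

**If.** Let $X$ be given by Lemma 3. For each $u\in X$, put toll $3^{\iota(u)}/6$ on every edge of $W_u$. For each clause $c=(g\to a\vee b)$ with $g\in X$, choose an edge of $W_c$ whose variable is in $X$, and give it toll $3^{\iota(g)+1}/6$. This uses at most $4H^3\le m^\epsilon$ tollbooths.

By the defining property of $\iota$, every comparison satisfies $\tau(I)\le\tau(J)$. Its free route is therefore strictly cheaper than its detour. Since $\tau(W_{u_0})=1/2$, the main commodity spreads exactly $1/2$ evenly over its bundle. Thus $f^*$ is the only equilibrium.

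**Only if.** Suppose that the formula is unsatisfiable. Let $\|\tau\|_0<m^{1-\epsilon}\le H^k$, and let $f$ be an equilibrium. If some comparison sends all its demand along its detour, then $C(f)\ge1$ and we are done. We may thus assume that every free route is used.

Call a clause *intact* if none of its bundles is blocked. For each comparison of an intact clause, the free route costs at least $\tau(I)$, while some detour path costs exactly $\tau(J)+\eta$. Hence
$$\tau(I)\le\tau(J)+\eta .$$

Put $X=\{u:\tau(W_u)\ge9\eta\}$, and let $c=(g\to a\vee b)$ be intact with $g\in X$. Then $\tau(W_c)\ge8\eta$, so some edge of $W_c$ has toll at least $4\eta$. All three edges on the road of its variable have toll at least $3\eta$, and that variable is in $X$.

Thus $X$ violates no intact clause. It follows that $\mathrm{val}(X)\le\|\tau\|_0<H^k$. By Lemma 3, $u_0\notin X$, that is, $\tau(W_{u_0})<9\eta$.

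Let $x$ be the flow on the main bundle. If $x<1$, the direct edge is used, so every path of the main commodity costs at least one. Each untolled edge of the bundle then has load at least $(1-9\eta)/T$. There are at least $T-H^k=(1-\eta)T$ such edges. In all cases $x\ge1-10\eta$, and
$$C(f)\ge x^2+1-x\ge x\ge1-10\eta\ge\Big(\frac43-\delta\Big)\cdot\frac34 .$$
This completes the proof. ∎

## 6. Single-Commodity Inapproximability

We turn to the second question of [8]. In the *minimum feedback arc set* problem (FAS), one deletes as few arcs of a digraph as possible to make it acyclic.

**Theorem 3.** *Consider MINTB on acyclic single-commodity networks with strictly increasing affine latencies, where the optimal flow uses every edge. For constants $\alpha\ge1$ and $\delta>0$, a polynomial-time $\alpha$-approximation for this problem yields a polynomial-time $(1+\delta)\alpha$-approximation for FAS.*

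*Proof.* Let $(Z,A)$ be a digraph without isolated vertices, whose minimum feedback arc set has size $\phi\ge1$. Put $w=\lceil(|Z|+2|A|)/\delta\rceil$.

**Mapping.** The network has vertices $s$, $t$, the elements of $Z$, and a vertex $x_a$ for each $a\in A$. There is an edge $(s,u)$ for each $u\in Z$. For each arc $a=(u,v)$, there are a marked edge $(u,x_a)$, a bundle of width $w$ from $v$ to $x_a$, and an edge $(x_a,t)$. We apply Lemma 1.

**From arc sets to tolls.** Let $F$ be a minimum feedback arc set. Let $\pi(u)\in\{1,\dots,|Z|\}$ be the position of $u$ in a topological order of $(Z,A\setminus F)$. For $a=(u,v)$, set
$$\pi(s)=0,\qquad \pi(x_a)=\max\{\pi(u)+1,\pi(v)\},\qquad \pi(t)=|Z|+1 .$$
Equation (1) defines nonnegative tolls, which vanish on the bundle of every arc outside $F$. Hence
$$\mathrm{OPT}\le w\phi+|Z|+2|A|\le(1+\delta)w\phi .$$

**From tolls to arc sets.** Let $\tau$ induce $f^*$, with potential $\pi$. Let $F$ be the set of arcs whose bundles are blocked. For $a=(u,v)\notin F$, equation (1) gives $\pi(v)=\pi(x_a)\ge\pi(u)+1$. So $F$ is a feedback arc set of size at most $\|\tau\|_0/w$. If $\|\tau\|_0\le\alpha\,\mathrm{OPT}$, this size is at most $(1+\delta)\alpha\phi$. ∎

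**Corollary 2.** *The problem of Theorem 3 has no PTAS unless $\mathsf P=\mathsf{NP}$.*

*Proof.* Karp's reduction from vertex cover to FAS preserves the objective value [22], and vertex cover is NP-hard to approximate within $1.36$ [23]. ∎

Stronger lower bounds for FAS transfer in the same way. Every constant factor is hard under the Unique Games Conjecture [24]. A recent preprint [25] proves NP-hardness of every constant factor for directed feedback vertex set, which is equivalent to FAS for approximation purposes [26]. Together with that result, Theorem 3 excludes every constant factor assuming only $\mathsf P\ne\mathsf{NP}$.

## 7. Conclusions and Future Works

We have determined the approximability of the multicommodity minimum tollbooth problem up to a factor $m^\epsilon$. Already with two commodities, no polynomial-time algorithm does essentially better in the worst case than tolling every edge, unless $\mathsf P=\mathsf{NP}$. With many commodities, the same holds for any fixed improvement on the price of anarchy.

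Three questions remain. The first is the exact approximability of the single-commodity case. The second is whether Theorem 2 holds with a bounded number of commodities. The third concerns planar and bounded-degree networks, which are closer to road networks and are not covered by our reductions.
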